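# Conformally Kähler Ricci shrinkers in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complete four-dimensional gradient shrinking Ricci solitons that are locally conformally Kähler. Each is Einstein, or is covered by a Kähler–Ricci shrinker or by the round cylinder. We assume no symmetry, no curvature bound and no condition on the potential.

## 1. Introduction

A *shrinker* is a complete connected Riemannian manifold with $\mathrm{Ric}+\nabla^2f=\frac12g$. A folklore conjecture says that compact four-dimensional shrinkers are Einstein or Kähler. Cao conjectured this in 2012 for Hermitian metrics (see [X]). Maschler [M1] asked which Kähler metrics are conformal to Ricci solitons, and whether non-Kähler solitons arise in this way. The Page and Chen–LeBrun–Weber metrics show that non-Kähler Einstein metrics do.

**Previous results.**

- LeBrun [L], building on Derdziński [D], showed that a compact Hermitian Einstein surface is Kähler–Einstein, Page or Chen–LeBrun–Weber.
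- Maschler [M1, M2] obtained partial classifications when the potential and the conformal factor are functionally dependent.
- Dung, Ribeiro and Tran [DRT] classified the noncompact conformally Kähler shrinkers for which $|\nabla f|$ is locally constant on the level sets of $f$. They also classified the noncompact $U(2)$-invariant shrinkers.
- Deng and Wang [DW] classified cohomogeneity one shrinkers on $S^4$ and $S^2\times S^2$.
- Xie [X] proved that almost-Kähler shrinkers are Kähler.

We settle the conformally Kähler problem for four-dimensional shrinkers.

**Theorem A.** *Let $(M^4,g,f)$ be a shrinker that is locally conformally Kähler with respect to a complex structure $J$ on $M$. Then $g$ is Einstein, or its universal cover is Kähler, or its universal cover is the round cylinder $S^3\times\mathbb R$.*

The Kähler structure may induce the orientation opposite to that of $J$. By [L] and the classification of Kähler shrinker surfaces [BCCD, LW], the universal cover is therefore one of the following:

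- a Kähler–Einstein del Pezzo surface, or the Page or Chen–LeBrun–Weber metric;
- the Koiso–Cao or Wang–Zhu soliton;
- $\mathbb R^4$, $S^2\times\mathbb R^2$, $S^3\times\mathbb R$, the Feldman–Ilmanen–Knopf shrinker, or the shrinker of [BCCD].

A compact Hermitian surface is locally conformally Kähler exactly when $W^+$ has a repeated eigenvalue at every point [AG]. So Theorem A proves Cao's conjecture for these metrics. We do not treat general Hermitian metrics.

One step in the proof is of independent interest.

**Theorem B.** *Let $SU(2)\times U(1)$ act isometrically, almost effectively and with cohomogeneity one on a simply connected four-dimensional shrinker, with $SU(2)$ transitive on principal orbits. Then the shrinker is Einstein, Kähler or the round cylinder. In particular, the only compact non-Einstein example is the Koiso–Cao soliton.*

The cases of Theorem B not covered by [DRT, DW] are $\mathbb{CP}^2$ and $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$. Our proof treats all cases together.

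**Method.** Our setting is related to the equality case of an estimate of Cao, Ribeiro and Tran [CRT]. They split $\mathring{\mathrm{Ric}}\in\Lambda^+\otimes\Lambda^-$ along an eigenform $\omega$ of $W^+$. Their sharp estimate is an equality only when $W^+$ has a repeated eigenvalue and $\mathring{\mathrm{Ric}}\in\omega\otimes\Lambda^-$ (or $W^+=0$). Under a pinching assumption they force equality using the quotient $|W^+|/R$, and deduce that the metric is Kähler.

In our setting the first equality condition is automatic, and we prove the second without pinching. Our proof also involves a Weyl quotient, $|W^+|e^{3u-f/2}$, where $e^{-2u}g$ is Kähler. This is a constant multiple of the function $|S|/r$ below, and $S/r$ satisfies an exact first-order equation.

## 2. Standard facts

**(F1)** Normalize $R+|\nabla f|^2=f$. Then $\Delta_ff=2-f$, where $\Delta_f=\Delta-\nabla_{\nabla f}$. We have $R\ge0$ [Ch]. Also $2\sqrt f$ differs from the distance to a fixed point by a bounded amount, and volume growth is polynomial [CZ]. Moreover $\int|\mathrm{Ric}|^2e^{-\lambda f}<\infty$ for all $\lambda>0$ [MS], and $\pi_1(M)$ is finite [W].

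**(F2)** Solitons are real analytic [I]. So, when $M$ is simply connected, local parallel tensors and local Killing fields extend to $M$ [KN, N]. Since $f$ is proper, the isometries preserving $f$ form a compact group.

**(F3)** A four-dimensional shrinker with $W^+\equiv0$ is Einstein or is covered by the round cylinder [CC].

To prove Theorem A we may thus assume that $M$ is simply connected, $f$ is nonconstant and $W^+\not\equiv0$. Then $g=e^{2u}\hat g$ globally, with $\hat g$ Kähler. The Kähler form $\hat\omega$ is closed and self-dual, hence $g$-harmonic and analytic. So $u$ and $J$ are analytic.

## 3. Structure equations

In §§3–5, derivatives refer to $\hat g$ and a unitary frame, and repeated indices are summed. Write
$$\Box\phi=\phi_{j\bar j},\qquad G_{\phi\psi}=\phi_j\psi_{\bar j},\qquad P=G_{ff},\qquad S=R_{j\bar j}.$$
Recall that $\phi_{ijk}$ is symmetric, that $\phi_{ij\bar j}=(\Box\phi)_i+R_{i\bar j}\phi_j$, and that $W^+$ vanishes exactly where $S$ does. Put
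$$\ell=\tfrac f2-u,\qquad r=e^\ell,\qquad V(f)=\tfrac12(3-f)e^f .$$

We use the "Einstein frame" familiar from physics, $\tilde g=e^{-f}g=r^{-2}\hat g$. The conformal change formulas and (F1) give $\widetilde{\mathrm{Ric}}=\frac12df\otimes df+V\tilde g$ and $\tilde\Delta f=2V'$. In terms of $\hat g$ these read
$$\ell_{ij}=\tfrac14f_if_j-\ell_i\ell_j,\tag{1}$$
$$R_{i\bar j}=-2\ell_{i\bar j}-2\ell_i\ell_{\bar j}+\tfrac12f_if_{\bar j}+\big(V/r^2-2\Box\ell+4G_{\ell\ell}\big)\delta_{ij},\tag{2}$$
$$\Box f=V'/r^2+G_{f\ell}+G_{\ell f}.\tag{3}$$

**Lemma 1.** *On $\{df\ne0\}$ there are complex-valued real-analytic functions $n,n'$ such that, with $\kappa=\partial\ell-n\,\partial f$ and $\Sigma=\frac14-n^2-n'$,*
$$f_{ij}=-\kappa_if_j-\kappa_jf_i,\qquad \partial n=n'\partial f,\qquad \kappa_{ij}=-\kappa_i\kappa_j+\Sigma f_if_j.\tag{4}$$

*Proof.* Equation (1) says $r_{ij}=\frac14rf_if_j$. Symmetry of $r_{ijk}$ shows that the symmetric tensor $T_{ij}=f_{ij}+\ell_if_j+\ell_jf_i$ satisfies $T_{ij}f_k=T_{ik}f_j$. Hence $T_{ij}=2nf_if_j$ for some $n$, which is the first identity.

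It follows that $\kappa_{ij}=-\kappa_i\kappa_j+(\frac14-n^2)f_if_j-f_in_j$. Therefore $f_{ijk}$ is a symmetric tensor plus $2f_if_jn_k$. This forces $\partial n\wedge\partial f=0$. ∎

The $(2,0)$-part of the $g$-Hessian of $f$ is $(2n-1)f_if_j$. So the second equality condition of [CRT] is $n=\frac12$.

From (4),
$$P_i=f_{i\bar j}f_j-P\kappa_i-(G_{\ell f}-nP)f_i.\tag{5}$$
Define
$$\mathcal M=\frac{S+P}{3r},\qquad E=-\frac{r\mathcal M}4+\frac{3nV'-V''-\frac23V}{2r^2}.$$

**Lemma 2.** *On $\{df\neq0\}$,*
$$\partial\mathcal M=\frac{V'}{6r^3}\,\partial f-\frac Pr\,\kappa,\tag{6}$$
$$f_{i\bar j}\kappa_j=\Big(\frac{V'}{2r^2}+G_{f\ell}\Big)\kappa_i+Cf_i,\tag{7}$$
*where $C=E+G_{fn}+n(G_{f\ell}+G_{\ell f})-G_{\ell\ell}-\frac P4$. If $n$ is a real function of $f$, then $C=E-|\kappa|^2-\Sigma P$.*

*Proof.* The trace of (2) gives
$$N:=\Box\ell-G_{\ell\ell}-\frac P4=\frac V{3r^2}-\frac{r\mathcal M}2.\tag{8}$$
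Insert (1) and (2) into the commutation formula for $\ell_{ij\bar j}$:
$$(\Box\ell)_i=\tfrac14f_{i\bar j}f_j+\ell_{i\bar j}\ell_j+\big(\tfrac14\Box f-\tfrac12G_{\ell f}\big)f_i+\big(\Box\ell-2G_{\ell\ell}-V/r^2\big)\ell_i .$$
Subtract $P_i/4$ and $(G_{\ell\ell})_i=\ell_{i\bar j}\ell_j+\frac14G_{f\ell}f_i-G_{\ell\ell}\ell_i$, and use (3). The result is
$$N_i=\frac{V'}{4r^2}f_i+\frac P2\kappa_i+\Big(N-\frac V{r^2}\Big)\ell_i .$$
By (8) this is (6).

Next insert (1)–(4) into the commutation formula for $f_{ij\bar j}$. The terms $\ell_{i\bar j}f_j$ cancel, leaving
$$2f_{i\bar j}\kappa_j=\Big(\frac{V'}{r^2}+2G_{f\ell}\Big)\ell_i+\Big[\Box\ell-3G_{\ell\ell}-\tfrac34P+2G_{fn}+2nG_{\ell f}+\frac{2nV'-V-V''}{r^2}\Big]f_i .$$
Substituting $\ell_i=\kappa_i+nf_i$ and (8) gives (7). ∎

The proof now divides according to whether $\Theta=\partial f\wedge\partial\ell$ vanishes identically.

## 4. The case $\Theta\not\equiv0$

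On the dense open set $M_1=\{\Theta\ne0\}$, let $Z$ be the $(1,0)$-vector field with $Zf=0$ and $Z\ell=1$. By (1) and (4),
$$Zn=0,\qquad \nabla_ZZ=Z,\qquad \nabla_i\Theta=-2\kappa_i\Theta .$$
Since $\partial\kappa=0$, the last equation shows that near any point where $df\neq0$, $\Theta$ is a nowhere vanishing multiple of an antiholomorphic section. Its zero set there has real codimension two.

**Proposition 3.** *The function $n$ is real.*

*Proof.* Suppose $\nu=\operatorname{Im}n\not\equiv0$.

*Step 1: zeros of $\nu$ propagate.* Put $w=P/r$. Since $\mathcal M$ is real, (6) gives
$$d\mathcal M+w\,d\ell-\frac{V'}{6r^3}df=wn\,\partial f+w\bar n\,\bar\partial f.\tag{9}$$
The field $T=Z-\bar Z$ annihilates the independent forms $d\ell,\partial f,\bar\partial f$. Apply $d$ to (9) and contract with $T$:
$$(Tw)\,d\ell-T(wn)\,\partial f-T(w\bar n)\,\bar\partial f=2i\nu w\,\iota_Td\partial f .$$
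So on $M_1$ both $Tw$ and $Tn=-2i\bar Z\nu$ are smooth multiples of $\nu$. Hence $\{\nu=0\}\cap M_1$ is invariant under the flows of $\operatorname{Re}Z$ and $\operatorname{Im}Z$, and $Zw$ is real on it.

*Step 2: $\nu$ changes sign.* Choose a component of a regular level of $f$ on which $\nu\not\equiv0$. Thicken it to a product $U$ of regular level components, on each of which $\nu\not\equiv0$.

For the Weyl quotient $\sigma=S/r=3\mathcal M-P/r$, equations (5) and (6) give
$$\operatorname{Im}G_{\sigma f}=\nu P^2/r .$$
The left side is a constant multiple of $(J\nabla f)\sigma$. The field $J\nabla f$ is divergence free and tangent to the compact levels of $f$. So $\int_U\nu P^2/r=0$.

Thus $\nu$ takes both signs on the connected set $U\cap M_1$. By analyticity, its zero set there has a relatively open subset $\mathcal S$ that is a smooth hypersurface. By the choice of $U$ we may assume $df|_{\mathcal S}\ne0$. By Step 1, $Z$ and $\bar Z$ are tangent to $\mathcal S$. So the levels of $f$ in $\mathcal S$ are complex curves, which we call leaves.

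*Step 3: $f_{i\bar j}Z^i=0$ on $\mathcal S$.* On $T\mathcal S$ we have $\partial f=(\frac12+i\beta)df$ for a real function $\beta$. Hence $\partial\bar\partial f=-i\,d\beta\wedge df$ on $T\mathcal S$. Evaluating on $(Z,\bar Z)$ shows that $f_{i\bar j}Z^i=\zeta f_{\bar j}$ for some function $\zeta$. Contracting with $Z$ then gives
$$Z(\tfrac12-i\beta)=\zeta(\tfrac12-i\beta).$$
By (5), $\zeta=Z\log(rP)$, which is real by Step 1.

Therefore $(\frac12-i\beta)/(rP)$ is antiholomorphic on each leaf. So $1/(rP)$ is harmonic there, and $\zeta\,\partial\ell/(rP)$ is a holomorphic one-form. Since $\nabla_Z(Z/r)=0$, the form $\hat g(\cdot,\bar Z/r)$ is also holomorphic on the leaf, where it equals $|Z|^2\partial\ell/r$. The quotient of these two forms is real, hence a constant $c$. That is,
$$Z\log(rP)=cP|Z|^2$$
on the leaf.

By analyticity this identity persists along the maximal integral curve of $\operatorname{Re}Z$ in $M_1$. The curve stays in a compact regular level of $f$, and $\ell$ increases along it at unit speed. So it leaves $M_1$ in finite time, and $|Z|$ is unbounded on it. The left side is $O(|Z|)$, so $c=0$. Hence $\zeta=0$ on $\mathcal S$.

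*Step 4.* Contracting (7) with $Z$ now gives $G_{\ell f}=-V'/(2r^2)$ on $\mathcal S$. Thus $ZG_{\ell f}=-2G_{\ell f}$. But (1) and Step 3 give $ZG_{\ell f}=-G_{\ell f}$. So $V'=0$, which means $f\equiv2$ on $\mathcal S$. This contradicts $df|_{\mathcal S}\ne0$. ∎

**Proposition 4.** *If $\Theta\not\equiv0$, then $g$ is Kähler.*

*Proof.* We work in a small open subset of $M_1$ on which $V'\neq0$. By (9), the functions $\mathcal M,w,n$ depend only on $(f,\ell)$. Since $Zn=0$, we have $n=n(f)$.

Choose $m(f)>0$ and $\alpha(f)$ with $m'=nm$ and $\alpha'=V'/(2m^3)$. Put $t=m/r$, so that $\kappa=-\partial t/t$. In the variables $(f,t)$, equation (6) integrates to
$$\mathcal M=\mathcal M_0(t)+\tfrac13\alpha t^3,\qquad P=mt^2\psi,\qquad \psi=\varphi(t)+\alpha(f),$$
where $\mathcal M_0'=t^2\varphi$. Consequently
$$E=-\frac{m\mathcal M_0}{4t}+m\varepsilon t^2,\qquad \varepsilon(f)=-\frac\alpha{12}+\frac{3nV'-V''-\frac23V}{2m^3}.$$

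Put $Q=G_{tf}$ and $L=G_{tt}$. Equations (5) and (7) become
$$\begin{aligned}f_{i\bar j}f_j&=(P_t-P/t)\,t_i+(P_f-Q/t)f_i,\\ f_{i\bar j}t_j&=(P_f-\bar Q/t)\,t_i+(L/t+t\Sigma P-tE)f_i .\end{aligned}\tag{10}$$
The matrix $f_{i\bar j}$ is Hermitian. So $f_{i\bar j}f_jf_{\bar i}$ is real, and $f_{i\bar j}f_jt_{\bar i}$ is conjugate to $f_{i\bar j}t_jf_{\bar i}$. Since $P_t-2P/t=mt^2\varphi'$, these two facts say
$$\varphi'\operatorname{Im}Q=0,\qquad mt\varphi'L=P(\Sigma P-E).\tag{11}$$

Suppose $\varphi$ is constant. Absorbing it into $\alpha$ makes $\mathcal M_0$ constant. Then $E=\Sigma P$ forces $\mathcal M_0=0$, and so $S=3r\mathcal M-P=0$. This contradicts $W^+\not\equiv0$.

We may therefore assume $\varphi'\ne0$. Then $Q$ is real, and
$$K:=\frac LP=\Sigma\,\frac{t\varphi}{\varphi'}+(\Sigma\alpha-\varepsilon)\frac t{\varphi'}+\frac{\mathcal M_0}{4t^2\varphi'} .\tag{12}$$
By (4), $t_{ij}=2t_it_j/t-t\Sigma f_if_j$. Insert this and (10) into $Q_i=t_{ij}f_{\bar j}+f_{i\bar j}t_j$ to get
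$$d(Q/t)=(P_f/t)\,dt+(L/t^2-E)\,df.\tag{13}$$
Hence $P_{ff}/t=\partial_t(m\psi K-E)$. Dividing by $mt$ and using (11), we find
$$(\tfrac14-\Sigma)\psi+2n\alpha'+\alpha''=\psi K_t/t+\Sigma\psi+\tfrac14\varphi-3\varepsilon .$$
Substitute the expressions for $\alpha'$ and $\varepsilon$, and use $V''+V=2V'$:
$$\frac{K_t}t+2\Sigma=\frac{2(2n-1)V'}{m^3}\cdot\frac1{\varphi(t)+\alpha(f)}.\tag{14}$$

By (12), as $f$ varies the left side of (14) stays in a fixed finite-dimensional space of functions of $t$. But $\varphi$ and $\alpha$ are strictly monotone. So the functions $1/(\varphi(t)+\alpha(f))$, for distinct values of $f$, are linearly independent. It follows that $n\equiv\frac12$.

Now $\Sigma=0$ and $K_t=0$. Choose $m=e^{f/2}$ and $\alpha=\frac12fe^{-f/2}$, so that $t=e^u$ and $\varepsilon=0$. By (12), $K$ is also independent of $f$. So $K=c^2$ for a constant $c>0$.

Put $x=(cf+t)/2$ and $y=(cf-t)/2$. Then $G_{xy}=0$. Equations (11) and (13) give
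$$d\big((cP\pm Q)/t\big)=\big(P_f/t\pm c\,(P/t)_t\big)(c\,df\pm dt).$$
Hence $t|dx|_g^2=c(cP+Q)/t$ is a function $X(x)$, and $t|dy|_g^2=c(cP-Q)/t$ is a function $Y(y)$.

By (4), $(1/t)_{ij}=(f/t)_{ij}=0$. So $1/t$ and $cf/t$ are independent Killing potentials of $\hat g$. They Poisson commute because $Q$ is real. In the corresponding action–angle coordinates, $J$ maps $\operatorname{span}(df,dt)$ to $\operatorname{span}(d\theta_0,d\theta_1)$, and
$$t^2\hat\omega=-dx\wedge(d\theta_0+2y\,d\theta_1)+dy\wedge(d\theta_0+2x\,d\theta_1).$$
Therefore
$$g=(x-y)\Big(\frac{dx^2}{X}+\frac{dy^2}{Y}\Big)+\frac{X(d\theta_0+2y\,d\theta_1)^2+Y(d\theta_0+2x\,d\theta_1)^2}{x-y}.$$
This is the orthotoric metric of [ACG]. For any $X(x)$ and $Y(y)$ it is Kähler, with Kähler form $d(x+y)\wedge d\theta_0+2\,d(xy)\wedge d\theta_1$. By (F2) this parallel form extends to $M$. ∎

## 5. The case $\Theta\equiv0$

**Suppose $\kappa=0$ on an open set.** By (6), $r$ is locally a function of $f$, so $n=d\ell/df$ is real. By (4) and (7), $n'=\frac14-n^2$ and $E=0$. Differentiating $\mathcal M=(6nV'-2V''-\frac43V)/r^3$ and comparing with (6) gives
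$$0=-24n^2V'+12nV''+4nV-2V'''=e^f(2n-1)\big[(6n-1)(f-2)-2\big].$$
The function $n=\frac16+\frac1{3(f-2)}$ does not solve $n'=\frac14-n^2$. So $n=\frac12$, $u$ is constant, and $g$ is Kähler.

**Otherwise** $\kappa$ is a nonzero multiple of $\partial f$ on a dense open set. Put $\mathcal V=\operatorname{span}(\nabla f,J\nabla f)$ and $\mathcal H=\mathcal V^\perp$. By (4) and (7), $\nabla^2f$ preserves this splitting and equals $h\hat g$ on $\mathcal H$, for some function $h$. The functions $f$ and $\ell$ are constant along $\mathcal H$, and by (5) so is $P$.

If $h\equiv0$, then $\mathcal V$ is parallel. We treat this case in §6.

Suppose $h\ne0$ on an open set. There $\mathcal H$ is a contact distribution on the levels of $f$, so $\ell$ and $P$ are locally functions of $f$. By (1), $f_{ij}$ is a real function of $f$ times $f_if_j$. By (5) and (3), both eigenvalues of $f_{i\bar j}$ are functions of $f$.

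So for a suitable $c(f)\neq0$, the form $\sigma=c(f)\,d^cf$ satisfies $d\sigma=c_1(f)\,\hat\omega|_{\mathcal H}$ with $c_1\ne0$. The form $d\sigma$ descends to the local leaf space of its kernel $\mathcal V$. So does the conformal structure of $\mathcal H$, because $\nabla^2f=h\hat g$ there. Thus, locally,
$$g=ds^2+a(s)^2\sigma^2+b(s)^2g_0,\qquad d\sigma=2\,dA_{g_0},\qquad f=f(s).\tag{15}$$
The soliton equation on $\mathcal H$ forces the surface metric $g_0$ to have constant curvature.

We globalize as in [DRT]. The metric (15) has a four-dimensional Killing algebra preserving $f$, which is a central extension of the Killing algebra of $g_0$. By (F2) it lies in the Lie algebra of a compact group. So $g_0$ has positive curvature and the algebra is $\mathfrak{su}(2)\oplus\mathbb R$.

The $SU(2)$-orbits are three-dimensional because $d\sigma\ne0$. A torus commuting with such an action has dimension at most one, so the centre generates a circle. Theorem B, proved in §7, now applies.

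## 6. Warped products

Notation in this section and the next is local to each section.

Suppose $h\equiv0$. By (F2), the parallel splitting extends to $M$, and $du$ and $df$ annihilate $\mathcal H$ everywhere. So near every point $g=\gamma+e^{2u}g_0$, where $\gamma$ and $g_0$ are surface metrics and $u,f$ are functions on the base. We show that $u$ is constant, so that $g$ is Kähler. The argument was suggested by the Pohozaev identity of Giga and Kohn [GK].

Let $K$ and $k$ be the curvatures of $\gamma$ and $g_0$. The soliton equation reads
$$K\gamma+\nabla^2f-2(\nabla^2u+du\otimes du)=\tfrac12\gamma,\qquad \Delta_fu=ke^{-2u}-\tfrac12 .$$
Here $\nabla$ refers to $\gamma$ and $\Delta_f$ to $g$. So $k$ is constant. The Killing fields of $g_0$ preserve $g$ and $f$, so $k>0$ by (F2).

**A divergence identity.** Put $\alpha=\nabla u$, $\beta=\nabla f$ and $\tau=\langle\alpha,\beta\rangle$. By the first equation, there are a trace-free symmetric tensor $H$ and functions $m,s$ with
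$$\nabla\alpha=H-m\gamma-\alpha\otimes\alpha,\qquad \nabla\beta=2H+s\gamma,\qquad K=\tfrac12-s-2m .$$
The Ricci identity gives $2\operatorname{div}H=\nabla s+K\beta$. The equation $\Delta_ff=2-f$ reads $2s+2\tau-|\beta|^2=2-f$. Differentiating it to eliminate $\nabla s$ gives
$$2\operatorname{div}H=H\beta-2H\alpha-m\beta+(\tau-s)\alpha .$$
Hence
$$\begin{aligned}\operatorname{div}(2H\beta)&=4|H|^2+H(\beta,\beta)-2H(\alpha,\beta)-m|\beta|^2+\tau^2-s\tau,\\ \operatorname{div}(\tau\beta)&=H(\beta,\beta)+2H(\alpha,\beta)-m|\beta|^2-\tau^2+3s\tau,\\ \operatorname{div}(|\beta|^2\alpha)&=4H(\alpha,\beta)-2m|\beta|^2+2s\tau-|\alpha|^2|\beta|^2 .\end{aligned}$$
For $Y=2H\beta+\tau\beta-|\beta|^2\alpha$ we obtain
$$\mathcal D:=e^{f-u/2}\operatorname{div}_\gamma(e^{u/2-f}Y)=4|H|^2-3H(\alpha,\beta)+\tfrac12|\alpha|^2|\beta|^2+\tfrac12\tau^2 .$$
Since $|H(\alpha,\beta)|\le|H||\alpha||\beta|/\sqrt2$, there is a $c_0>0$ with
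$$\mathcal D\ge c_0\big(|H|^2+|\alpha|^2|\beta|^2\big).\tag{16}$$
The field $Y$ is globally defined on $M$. The function $\mathcal D$ is its divergence with respect to the measure $d\nu=e^{-3u/2-f}dV_g$.

**The measure $\nu$ is finite.** Let $\Psi=\log(1+e^{u/2})$. As a function of $u$ it is convex, with $0<\Psi'<\frac12$. Applying the divergence theorem to $\Psi e^{-f}\nabla f$ on a regular sublevel set gives
$$\int_{f\le c}\Psi\,(f-2)e^{-f}dV_g\le\int_{f\le c}\Psi'\tau\, e^{-f}dV_g .$$
For a unit vector $e\in\mathcal H$ we have $\tau=\frac12-\mathrm{Ric}(e,e)$. So by (F1) the right side is bounded, and $\int\Psi e^{-f}<\infty$.

Take cutoffs $\chi_c=\chi(f/c)$, equal to $1$ on $\{f\le c\}$ and $0$ on $\{f\ge2c\}$. By (F1), $\Delta_f\chi_c$ is uniformly bounded. Testing $\Delta_f\Psi\ge\Psi'(ke^{-2u}-\frac12)$ against $\chi_c$ gives $\int\Psi'e^{-2u-f}<\infty$. We have $\Psi'\ge e^{u/2}/4$ where $u\le0$, and $e^{-3u/2}\le1$ elsewhere. So $\nu(M)<\infty$.

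**Conclusion.** We have $\langle Y,\beta\rangle=2H(\beta,\beta)$ and $|\beta|^2\le f$. Integration by parts gives
$$\int\chi_c^2\,\mathcal D\,d\nu\le C\int_{c\le f\le2c}\chi_c|H|\,d\nu .$$
By (16) and Cauchy–Schwarz, the left side is at most $C'\nu(\{f\ge c\})$, which tends to $0$. So $|du||df|\equiv0$. By analyticity, $u$ is constant.

## 7. Proof of Theorem B

By averaging we may take $f$ invariant. The metric has the form (15) on $I\times S^3/\mathbb Z_k$, where $I$ is an open interval and $g_0$ has curvature $4$. By the slice theorem, each end of $I$ is infinite, a nut or a bolt. With $\rho$ the distance to a finite end:

- at a *nut*, $k=1$ and $a,b=\rho+O(\rho^3)$;
- at a *bolt*, $a=k\rho+O(\rho^3)$, and $b$ is positive and even in $\rho$.

In both cases $f$ is even in $\rho$.

Put $A=a'/a$, $B=b'/b$, $q=a/b^2$, $F=f'$, $\mu=ab^2e^{-f}$ and $\xi=\mu'/\mu$. The soliton equations are
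$$A'=-\xi A+2q^2-\tfrac12,\qquad B'=-\xi B+\tfrac4{b^2}-2q^2-\tfrac12,\qquad \xi'=-A^2-2B^2-\tfrac12 .$$
Differentiating $F'+\xi F=2-f$ gives
$$\mathcal LF:=F''+\xi F'+(\xi'+1)F=0.$$

As in [A, DRT], we use the ratio $Q=a^2/b^2$ and the Kähler defects $x=B-q$ and $y=B+q$. The metric is Kähler if $x\equiv0$ or $y\equiv0$. Let $\eta=F'-AF$, a difference of two Ricci eigenvalues, and let $\Pi=a\mu\eta$. The equations above give
$$x'=\tfrac\eta2+Ax-x^2,\qquad y'=\tfrac\eta2+Ay-y^2,\qquad \Pi'=2a\mu\,xyF .\tag{17}$$
In particular $\Pi=O(\rho^6)$ at a finite end.

Suppose $g$ is not Einstein, Kähler or the cylinder. Then $xyF\not\equiv0$, so $\eta\not\equiv0$. Also $Q\not\equiv1$, by (F3). We derive a contradiction.

### Step 1: $F$ has no zero

(Compare [DRT, DW].) Suppose $F(s_0)=0$. Reversing $s$ if necessary, assume $\xi(s_0)\le0$. For $h=s-s_0>0$ we have $\mathcal Lh=\xi+(\xi'+1)h\le0$, because $\xi'\le-\frac12$.

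Let $\tilde F=\pm F$ be positive on $(s_0,s_1)$, where $s_1$ is the next zero or the end of $I$. The Wronskian $\mu(h\tilde F'-\tilde F)$ vanishes at $s_0$ and has derivative $-\mu\tilde F\mathcal Lh\ge0$. It is nonpositive at a finite $s_1$, and by (F1) it is integrable if $s_1=\infty$. So $\mathcal Lh\equiv0$, which gives $A=B=0$. Then $g$ is the round cylinder, which we excluded.

Orient $I$ so that $F<0$. The right end is then finite, and $f$ has its minimum there. Since $\int(2-f)e^{-f}=0$, at that end $\Delta f=2-f>0$, and so $F'\ne0$.

### Step 2: $Q\le1$

With $D=A-B=\frac12(\log Q)'$ we have $(\mu D)'=-4\mu(1-Q)/b^2$. Suppose $Q>1$ somewhere, and move in a direction in which $Q$ does not decrease. Then $Q$ and $|\mu D|$ increase all the way to the end. This is impossible at a finite end. It is impossible at an infinite end because $\mu DF$ is integrable by (F1), while $F$ is not.

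So $Q\le1$, and $\mu D$ is strictly decreasing. It tends to $0$ at a nut or an infinite end. Put $v=-aD$. Then $v>0$ on $I$ if the left end is not a bolt. If both ends are bolts, $v$ changes sign once, from negative to positive.

### Step 3: the signs of $x$ and $y$

At an infinite end, $\liminf|\Pi|=0$. Indeed $|\Pi|=(ae^{-f/2})(ab^2|\eta|e^{-f/2})$. Both factors are integrable, by (F1) and $a\le1+ab^2$.

Let $I'$ be a maximal interval on which $\eta\ne0$. By (17), $x$ and $y$ can cross zero in $I'$ only upward if $\eta>0$, and only downward if $\eta<0$. Also $\Pi'$ has the sign of $-xy$, and $x<y$.

If $\eta>0$, then $\Pi'>0$ at points arbitrarily near the left end of $I'$. If $\eta<0$, the same holds near the right end. At such points $x<0<y$. In either case it follows that $y>0$ on all of $I'$. Since $\Pi'<0$ somewhere in $I'$, the function $x$ is positive there.

Thus $y\ge0$ on $I$, and $x$ changes sign exactly once in each $I'$.

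### Step 4: scale-free variables

Let $dt=2q\,ds$, with a dot denoting $d/dt$. Put
$$X=\frac x{2q},\qquad \phi=-\frac F{2q},\qquad \epsilon=\frac\eta{4q^2},\qquad \gamma=\phi+2X,\qquad p=\frac vQ .$$
Then $X\ge-1$, $\phi>0$ and $\gamma>-2$. The equations become
$$\begin{gathered}\dot Q=-v,\qquad \dot v=2(1-Q)-(1+\gamma)v,\qquad \dot X=\tfrac\epsilon2+X(1+X),\\ \dot\phi=(1+2X)\phi-\epsilon,\qquad \dot\epsilon=(2p-1-\gamma)\epsilon-2X(1+X)\phi .\end{gathered}\tag{18}$$
Hence
$$\dot\gamma=\gamma+\tfrac12(\gamma^2-\phi^2)=2(1+X)(1+X+\phi)-(2+\gamma).$$

Suppose the right end is a nut. Then the left end is a bolt with $k=1$, and $v<0$. The function $z=1-Q+v$ tends to $0$ at both ends. But $\dot z=2z-(2+\gamma)v>2z$, which is impossible.

So the right end is a bolt, at a finite time $t_+$. There $Q=0$, $v=k$ and $\epsilon=0$. The limits $X_+,\phi_+,\gamma_+$ are finite. By Step 1, $\phi_+>0$, so $\gamma_+>-2$.

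### Step 5: three estimates on the interval $\{v>0\}$

We claim that
$$U:=4(1-Q)-(4+\gamma)v\ge0,\qquad \gamma\le\max(2,4/p),\qquad \dot p\ge p^2+p(1-\tfrac\gamma2).\tag{19}$$

By (18),
$$\frac d{dt}\big(e^{-f/2}U\big)=e^{-f/2}\big[\tfrac12\phi^2v-(2+X)U\big].$$
If $U<0$ at some point, then $U\le-ce^{f/2}$ to the left of it, with $c>0$. This is impossible at a zero of $v$, and at a nut, where $U\to0$.

At an infinite end we use $-U\le|D|(3b+b|b'|+b^2|F|)$. There $\int|D|\,ds<\infty$, because $Q$ increases toward that end and $Q\le1$. Also $y\ge0$ gives $b'\ge-1$, so $b$ and $\int|b'|\,ds$ grow at most linearly, as does $|F|$. Thus $\int|U|^{1/2}ds$ grows polynomially. This contradicts $f\sim s^2/4$. So $U\ge0$.

At $t_+$ this says $(4+\gamma_+)k\le4$. Hence $\gamma_+\le0$ and $X_+<0$.

Next put $\zeta=2(1-Q)-v$, which is nonnegative since $U\ge0$ and $\gamma>-2$. Then
$$\frac d{dt}\Big(Q+\frac\zeta{2+\gamma}\Big)=-\frac{2\zeta(1+X)(1+X+\phi)}{(2+\gamma)^2}\le0 .$$
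The quantity in parentheses equals $1/(2+\gamma_+)\ge\frac12$ at $t_+$, since $(4+\gamma_+)k\le4$ and $\gamma_+>-2$ force $k=1$. Therefore
$$U_1:=2-\gamma+2\gamma Q-2v\ge0.$$
Where $\gamma\ge2$,
$$0\le(\gamma-2)U+4U_1=(\gamma+2)\,Q\,(4-p\gamma).$$
This is the second estimate. The third follows from $U\ge0$ and $\dot p=p^2-(1+\gamma)p+2(1-Q)/Q$.

### Step 6: $p>\frac52$ at the last zero of $x$

Since $X_+<0$, equation (17) gives $\eta<0$ near the right end. Let $I'$ be the maximal such interval. By Step 3, $X$ changes sign in $I'$ at a single time $t_0$, from positive to negative. For $t\le t_0$ in $I'$, put $\Omega=2X\phi/\epsilon\le0$. By (18),
$$\dot\Omega=\Omega^2+(3+\gamma-2p)\Omega+\gamma+X(\Omega+4)(\Omega-1).\tag{20}$$

The left end of $I'$ is finite. Otherwise $x>0$ would give $b'>\sqrt Q\ge c>0$ on a half-line $(-\infty,s_0)$, contradicting $b>0$.

We claim that $\Omega<-\frac52$ somewhere. If not, then $(\log|\Pi|)'=-y\Omega\le\frac52y$. At an interior endpoint or a bolt, $y$ is bounded, and this contradicts $\Pi\to0$. At a nut, $y=2/\rho+O(\rho)$, so $|\Pi|\ge c\rho^5$. This contradicts $\Pi=O(\rho^6)$.

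From such a point onward, the inequality $\Omega<\max(p,0)-\frac52$ persists up to and including $t_0$. To see this, consider a first point of equality. There $\gamma>0$, and the last term of (20) is nonpositive.

If $p\le0$, then $\dot\Omega\le-\frac54-\frac32\gamma+5p<0$, which is impossible at a first point of equality. If $p>0$, then (19) and (20) give
$$\dot p-\dot\Omega\ge2p^2-2p+\tfrac54-\tfrac32\gamma(p-1).$$
The right side is positive in every case allowed by (19):

- For $p\le1$ it is at least $2p^2-2p+\frac54>0$.
- For $p>1$ and $\gamma\le2$ it is at least $2p^2-5p+\frac{17}4>0$.
- For $p>1$ and $\gamma\le4/p$, use $6/p\ge8-\frac83p$. It is then at least $2p^2-\frac{14}3p+\frac{13}4>0$.

So equality is never reached. Since $\Omega(t_0)=0$, we get $p(t_0)>\frac52$.

### Step 7: the contradiction

By (19), $\gamma\le2$ and $\dot p\ge p^2$ whenever $p\ge2$. So $p>\frac52$ on $[t_0,t_+)$, and
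$$t_+-t_0\le\tfrac25 .$$

On $(t_0,t_+)$ the function $\vartheta=\epsilon/(2X)$ is positive. It tends to $+\infty$ at $t_0$ and to $0$ at $t_+$. There $-1\le X<0$ and $\gamma\le2$, so $(1+X)\phi\le2(1-X^2)\le2$. By (18),
$$\dot\vartheta=-\vartheta^2+(2p-2-\gamma-X)\vartheta-(1+X)\phi\ge-\vartheta^2-2 .$$
Hence
$$t_+-t_0\ge\int_0^\infty\frac{d\vartheta}{\vartheta^2+2}=\frac\pi{2\sqrt2}>\frac25 .$$
This contradiction proves Theorem B. Its last assertion follows because the Koiso–Cao soliton is the only compact non-Einstein Kähler shrinker surface with this symmetry. Together with §§4–6, this also proves Theorem A. ∎
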